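# Components of strata of k-differentials over Teichmüller space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\kappa=(m_1,\dots,m_n)$ be nonzero integers with sum $k(2g-2)$, and let $r=\gcd(\kappa)$. Write $\Omega^k\mathcal T_g(\kappa)$ for the space of marked closed Riemann surfaces of genus $g$ with a $k$-differential whose zeros and poles have orders $\kappa$. A $k$-differential is *primitive* if it is not a proper power. A component is *hyperelliptic* if all its surfaces are hyperelliptic, with divisor invariant under the involution.

**Previous results.** For holomorphic abelian differentials, Calderon [C] showed that there are exactly $r^{2g}$ components if $r$ is odd, and finitely many if $r$ is even. He assumed $r\notin\{g-1,2g-2\}$ and $g\ge5$, with larger bounds for $r=4,8$. He conjectured that there are exactly $r^{2g}$ non-hyperelliptic components whenever $g\ge4$, and he asked for the answer for quadratic differentials.

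Calderon and Salter [CS1] proved the conjecture for $g\geq5$. In [CS2], again for $g\ge5$, they identified the monodromy group in the *punctured* mapping class group with the stabilizer of a framing. Hamenstädt [H] found Dehn twist generators for the stabilizers of 2-spin structures on closed surfaces of genus $g\ge4$, and of odd 2- and 4-spin structures in genus 3. For quadratic differentials, Walker [W1, W2] treated certain strata with many zeros of equal order.

To my knowledge, the conjecture has remained open in genus 4, the framed theorem has remained open in genera 3 and 4, and no general result was known for any $k\ge2$.

**New results.** Let $S$ be a surface of genus $g$ with $n\ge1$ punctures. A *winding function* is a class $w\in H^1(UTS;\mathbb Q)$ with value 1 on the fibre. It is evaluated on oriented curves through their tangent lifts. We attach the following data to $w$.

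- The *angle* $\theta$ at a puncture is the value of $w$ on a small counterclockwise loop. The *order* is $\mu=\theta-1$.
- The *holonomy* is $\rho=w\bmod\mathbb Z:H_1(S)\to\mathbb Q/\mathbb Z$.
- The *level* $k$ is the order of the image of $\rho$. We call $w$ *integral* if $k=1$.

A $k$-differential $\omega$ has winding function $w(\gamma)=\frac1{2\pi i k}\oint d\log\omega(\gamma')$. This has level $k$ exactly when $\omega$ is primitive.

Let $F(w)\subset\mathcal T(S)$ be the set of marked punctured surfaces carrying a $k$-differential with winding function $w$ and with zeros and poles only at the punctures. Let $M(w)\subset\mathrm{Mod}(S)$ be the stabilizer of $w$, where punctures may be permuted.

Call the five genus 4 quadratic strata $(12)$, $(9,3)$, $(6,6)$, $(6,3,3)$, $(3,3,3,3)$ *sporadic*.

**Theorem A.** *Let $w$ have level $k$ and nonzero orders. Assume one of the following.*

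*(a) $k=1$, $g\geq3$, and all orders are positive. If $g=3$ and all orders are even, the Arf invariant is odd.*

*(b) $k\ge2$, $g\ge4$, and the stratum is not sporadic. Poles of any order are allowed.*

*Then $F(w)$ has exactly one non-hyperelliptic component. Consequently the monodromy group in $\mathrm{Mod}(S)$ of the corresponding stratum component is all of $M(w)$.*

Case (a) covers every non-hyperelliptic component of every stratum of holomorphic abelian differentials.

**Corollary B.** *Let $g\ge4$ and $k\geq1$, and suppose that $2\kappa/k$ is not sporadic.*

1. *If all $m_i>-k$, then $\Omega^k\mathcal T_g(\kappa)$ has exactly $r^{2g}$ non-hyperelliptic components. They are distinguished by $kw \bmod r$.*
2. *For arbitrary $\kappa$, it has exactly $r^{2g}\prod_{p\mid\gcd(k,r)}(1-p^{-2g})$ primitive non-hyperelliptic components, where $p$ runs over primes.*

This completes the proof of Calderon's conjecture. It also answers his question on quadratic differentials for $g\ge4$, outside five strata.

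A nonseparating curve is *admissible* if its winding number is 0. The following was proved in [CS2] for $g\ge5$. Our proof does not use that result.

**Theorem C.** *Let $\Sigma$ be a compact surface of genus $g\ge3$ with nonempty boundary, and let $\phi$ be a framing. The group $\mathrm{Mod}(\Sigma)[\phi]$ of mapping classes preserving $\phi$ up to homotopy rel boundary is generated by the twists about admissible curves.*

**Scope.** We do not treat meromorphic abelian differentials, or $k\ge2$ in genus at most 3. For a sporadic stratum the proof gives full monodromy for one of its two non-hyperelliptic components. We use the classification of components over moduli space, which for $k\ge3$ is in the preprint [AA].

**Sources of ideas.** The use of pushing subgroups at curves of winding number $\pm1$ comes from [S, CS1]. Connecting such curves through band sums of admissible curves follows [H]. Several connectivity arguments use Putman's trick [P]. Our degenerations are those of [KZ, BCGGM, AA], lifted to Teichmüller space.

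## 2. Preliminaries

Curves are simple and closed. Two curves are *dual* if they cross exactly once. A *unit curve* is a nonseparating curve with $w=\pm1$. A *block* is a compact subsurface with one boundary component and no punctures. A *torus* is a block of genus one.

We treat boundary components of subsurfaces as punctures when convenient. The two sides of a curve $c$ then have angles $\pm w(c)$.

We use the following standard facts [HJ, J, RW].

**(W1)** The winding numbers of the oriented boundary of a compact subsurface sum to its Euler characteristic. Hence a band sum of $c$ and $c'$ has winding number $w(c)+w(c')\pm1$, where the sign depends on the side on which the band is attached. Pushing a puncture of order $\mu$ around a loop $\gamma$ changes $w$ by $\pm\mu\langle\gamma,\cdot\rangle$.

**(W2)** $w(T_cc')=w(c')+\langle c,c'\rangle w(c)$. By the Euclidean algorithm, every torus contains an admissible curve. An integral torus has a basis with winding numbers $(0,\delta)$, where $\delta\ge0$. We call $\delta$ its *type*.

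**(W3)** On an integral block, $c\mapsto w(c)+1$ defines a quadratic form mod 2. In genus at least 2, its Arf invariant determines $w$ up to homeomorphism. We call the block odd or even accordingly.

A torus has Arf invariant 1 exactly when its type is even. So an odd block of genus 2 splits into tori of types $0,1$. An even one splits into tori of types $0,0$, and also into tori of types $1,1$. In particular, an integral block of genus 2 contains nonseparating curves of every integer winding number.

More generally, suppose $k$ is odd and all $k\mu_i$ are even. Then $c\mapsto kw(c)+1$ is a quadratic form on the closed surface, and it defines the Arf invariant of $w$.

**Lemma 2.1.** *In a connected surface of positive genus, consider an arc joining two distinct boundary components. Its winding number can be changed by any integer without moving its ends.*

*Proof.* Choose a torus $T$ disjoint from the arc. Twist about a curve enclosing $T$ and the first boundary component, and untwist about that component. This changes the winding number by $\pm2$. A band sum with an admissible curve in $T$ changes it by $\pm1$. ∎

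The following graphs are connected.

- **(C1)** Tori, joined when disjoint, in genus at least 3 [HV].
- **(C2)** Nonseparating curves, joined when dual, in genus at least 2 [FM].
- **(C3)** Arcs between two given distinct boundary components, joined when disjoint with connected complement, in genus at least 1 [H, §2].
- **(C4)** Oriented curves in a given primitive homology class, on a once-punctured surface of genus at least 3, joined when they cobound an unpunctured subsurface of genus one. We call such curves *neighbours*. Their winding numbers differ by $\pm2$, according to the side.

For (C4), Putman [P] joins homologous curves on a closed surface through disjoint homologous curves. Moving across the puncture is also such a step, and each step subdivides into steps of genus one.

### Pushing at a unit curve

Cut $S$ along a unit curve $b$. One of the two new punctures, call it $o$, has order 0. Fill it in, and let $\pi_b$ be the fundamental group of the result, based at $o$.

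Pushing $o$ around $\gamma\in\pi_b$ defines a mapping class of $S$ up to powers of $T_b$. It preserves winding numbers in the complement of $b$, and it changes that of a dual curve by $\pm\rho(\gamma)$ modulo $\mathbb Z$. So each $\gamma\in\ker\rho$ has a unique lift $P_b(\gamma)$ preserving $w$. Let $\Pi(b)$ be the image of the homomorphism $P_b$.

Point pushing is transitive on arcs from $o$ to another given puncture. A lift that carries one admissible dual of $b$ to another preserves $w$. Hence **$\Pi(b)$ is transitive on the admissible curves dual to $b$.**

### Components over moduli space

**Theorem 2.2** ([KZ] for $k=1$; [L, CM, CG] for $k=2$; [AA, Theorem 1.1] in general). *Consider a stratum of holomorphic abelian differentials with $g\ge3$, or of primitive $k$-differentials with $k\ge2$ and $g\ge4$. It has exactly one non-hyperelliptic component, with two exceptions.*

- *If $k$ is odd and all $m_i$ are even, there is one for each Arf invariant. For $k=1$, $g=3$, only the odd one exists.*
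- *A sporadic stratum has two.*

We also use that $\mathcal H(2)$ is odd, and that $\mathcal H(2g-2)$ contains both parities for $g\ge3$ [KZ]. The primitive quadratic strata $\mathcal Q(5,-1)$ and $\mathcal Q(4g-4)$ for $g\ge3$ are nonempty [MS], and $\mathcal Q(8)$ is connected [L].

**Lemma 2.3.** *To prove Theorem A it suffices to find an $M(w)$-invariant non-hyperelliptic component $F_0$ of $F(w)$.*

*Proof.* By Theorem 2.2, any non-hyperelliptic component $F_1$ of $F(w)$ lies over the same stratum component as $F_0$. Lifting a path gives $F_1=fF_0$ for some $f\in\mathrm{Mod}(S)$. Since $f$ must preserve $w$, we get $F_1=F_0$. The monodromy group is the stabilizer of $F_0$. ∎

## 3. Proof of Theorem C

Let $w$ be the winding function of $\phi$, and let $N$ be the group generated by admissible twists. It is normal in $\mathrm{Mod}(\Sigma)[\phi]$.

The change of framing is a crossed homomorphism
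$$\Delta:\mathrm{Mod}(\Sigma)\to H^1(\Sigma,\partial\Sigma)\cong H_1(\Sigma),\qquad \Delta(T_c)=w(c)[c],$$
with kernel $\mathrm{Mod}(\Sigma)[\phi]$.

**Lemma 3.1.** *$\Pi(b)\subset N$ for every unit curve $b$.*

*Proof.* The group $\pi_b$ is generated by nonseparating simple loops $\gamma$. We induct on $|w(\gamma)|$.

If $w(\gamma)=0$, then $P_b(\gamma)$ is a quotient of two admissible twists. Otherwise, the cut surface has genus at least 2, so there is an admissible curve $a$ in a torus disjoint from $\gamma$. A band sum of $\gamma$ with $a$ on the appropriate side has smaller $|w|$. It differs from $\gamma$ by a conjugate of $a^{\pm1}$, and conjugates of simple loops are simple. ∎

**Lemma 3.2.** *$T_{\partial V}\in N$ for every block $V$ of genus at most 3.*

*Proof.* Consider neighbourhoods of admissible curves forming the configurations $A_2$, $A_4$, $A_6$ and $E_6$. They are, respectively, a torus of type 0, an odd block of genus 2, an even block of genus 3 and an odd block of genus 3. By (W3), every such block arises in this way. The chain relations and the $E_6$ relation [M] express the boundary twist in terms of the twists of the configuration.

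A torus of type 1 contains a unit curve $b$, and its boundary twist lies in $\Pi(b)$. It remains to treat even blocks of genus 2 and general tori.

Suppose $T_1,T_2,T_3$ are disjoint tori in a block $W$ of genus 3. The lantern relation reads
$$T_{\partial W}T_{\partial T_1}T_{\partial T_2}T_{\partial T_3}=T_{\partial V_{12}}T_{\partial V_{13}}T_{\partial V_{23}},\tag{1}$$
where $V_{ij}\supset T_i\cup T_j$ is a block of genus 2.

Let $V$ be even of genus 2. Choose a block $W\supset V$ of genus 3 and a torus $T_3\subset W\setminus V$. Pushing $\partial V$ around $T_3$ changes the winding numbers of a basis by arbitrary multiples of 4. So we may assume that $T_3$ has type 0, 1 or 2.

If the type is 0 or 1, split $V=V_{12}$ into two tori of the other of these two types. Then $V_{13}$ and $V_{23}$ are odd, and (1) gives $T_{\partial V}\in N$.

If the type is 2, take a basis $a,e$ of $T_3$ with $w(a)=0$ and $w(e)=-2$. Let $e'$ be the band sum of $e$ with $\partial V$, attached on the left of $e$ and away from $a$. Then $e\cup e'$ bounds a surface $Y$ of genus 2 whose two boundary components have order 1.

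Since these orders are odd, (W1) shows that $Y$ contains an odd block of genus 2. Hence $w|_Y$ is determined up to homeomorphism. A neighbourhood of an admissible 5-chain has the same genus and boundary orders, so $Y$ is such a neighbourhood. The 5-chain relation gives $T_eT_{e'}\in N$. The 3-chain relation
$$(T_eT_{e'}T_a)^4=T_{\partial V}T_{\partial W}$$
now gives $T_{\partial V}\in N$.

Finally, for an arbitrary torus $T_3$, choose $T_1,T_2$ of type 0 or 1 in its complement and apply (1). ∎

*Proof of Theorem C.*

**Step 1: $N$ is transitive on oriented admissible curves.** Dual admissible curves are $N$-equivalent, with either orientation, by the braid relation.

Let $a,a'$ be admissible curves in disjoint tori. Cut along both, and along an arc joining them. The two remaining sides of $a$ and $a'$ are distinct boundary components of a connected surface of positive genus. Lemma 2.1 gives an admissible curve dual to both $a$ and $a'$. Now apply (C1) and (W2).

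**Step 2: reduction to a point push.** Let $\Delta(f)=0$. Modulo $N$, we may assume that $f$ fixes an oriented admissible curve $a$. Cut along $a$ and collapse the two sides to marked points $x,y$ of a surface $R$ of genus $g-1\geq2$.

The group $\mathrm{Mod}(R,y)$ is generated by nonseparating twists [FM, §4.4]. Every nonseparating curve becomes admissible after it is moved across $x$ suitably many times. So, modulo $N$, the class $f$ is a lift $P(\gamma)$ of the push of $x$ along some $\gamma\in\pi=\pi_1(R\setminus y,x)$. Lifts are unique up to powers of $T_a\in N$.

Checking on simple loops gives $\Delta(P(\gamma))\equiv\pm[\gamma]$ modulo $[a]$. Therefore
$$\gamma\in L:=\ker(\pi\to H_1(R)).$$
On $L$, the map $\Delta\circ P$ is a homomorphism to $\mathbb Z[a]$. For a block $V\subset R\setminus y$ with $x\in\partial V$, let $\gamma_V$ be its boundary loop. For a torus $T$, (W1) gives $\Delta(P(\gamma_T))=\pm2[a]$.

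Let $L_N\subset L$ consist of the loops whose lifts lie in $N$. It suffices to prove that $L=L_N\langle\gamma_T\rangle$ for one torus $T$.

**Step 3: a nilpotent quotient.** Let $J\subset\pi$ consist of the loops that have a lift in the group generated by boundary twists of blocks of genus at most 2. Then $J$ is normal in $\pi$, and $J\subset L_N$ by Lemma 3.2. It contains the simple loops around $y$, so $\pi/J$ is a quotient of $\pi_1(R,x)$.

Let $V$ have genus at most 2, with $x\in\partial V$, and let $u\in\pi_1(V,x)$. The twist about a curve just inside $\partial V$ conjugates $u$ by $\gamma_V^{\pm1}$. The commutator of this twist with $P(u)$ is a quotient of two boundary twists. Hence $[\gamma_V,u]\in J$.

Thus, modulo $J$, the loop $\gamma_T$ commutes with $\pi_1(T)$. A nonseparating simple loop $u$ outside $T$ lies in a second torus $T'$, with $\gamma_T\gamma_{T'}=\gamma_V$ for a block $V$ of genus 2. So $\gamma_T$ commutes with $u$ too. Hence every $\gamma_T$ is central in $\pi/J$.

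After killing all the $\gamma_T$, each nonseparating simple loop $u$ commutes with its dual loops. These generate $\pi_1(R,x)$ together with $u$, so the quotient is abelian. Therefore $L/J$ is central in $\pi/J$, and the commutator induces a surjection
$$\Lambda^2H_1(R)\to L/J.$$

**Step 4: isotropic elements.** Let $c$ be an admissible curve that is nonseparating in $R$, and let $v\in H_1(R)$ satisfy $\langle c,v\rangle=0$. Take a loop $\beta$ that crosses $c$, follows a loop of class $v$ disjoint from $c$, and returns the same way.

Then $P(\beta)c$ is admissible by (W1), so $[T_c,P(\beta)]\in N$. This commutator is a lift of $T_c(\beta)\beta^{-1}$, whose class in $L/J$ is the image of $\pm[c]\wedge v$.

By Step 2, every class of a nonseparating curve of $R$ occurs as such a $[c]$. The elements $[c]\wedge v$ span the kernel of the intersection pairing $\Lambda^2H_1(R)\to\mathbb Z$. To see this, take a symplectic basis $x_i,y_i$ and boundary classes $z,z'$. Use the orthogonal pairs of basis vectors whose first entry is some $x_i$ or $y_i$, together with
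$$(x_1+z)\wedge z'\qquad\text{and}\qquad(x_i+x_j)\wedge(y_i-y_j).$$
Hence $L/L_N$ is generated by one $\gamma_T$. ∎

**Addendum 3.3.** *Suppose $f\in\mathrm{Mod}(\Sigma)$ preserves the winding numbers of closed curves. Then $\Delta(f)=\sum n_i[\partial_i]$ with $\sum n_i\mu_i$ even, where $\mu_i$ is the order of the boundary component $\partial_i$.*

*Proof.* The class $\Delta(f)$ is orthogonal to all closed curves, so it is a sum of boundary classes. As in Step 2, we may assume $f=P(\gamma)$. A simple loop around $\partial_i$ has $\Delta\circ P=[\partial_i]-\mu_i[a]$, with suitable orientations. Elements of $L$ contribute even multiples of $[a]$. The total coefficient of $[a]$ must vanish, which gives the parity condition. ∎

## 4. Unit curves

**Lemma 4.1.** *On an integral surface of genus at least 3, the graph of unit curves, joined when dual, is connected.*

*Proof.* Two disjoint unit curves have a common dual unit curve. Indeed, if their union does not separate, argue as in Step 1 above. If it separates, one side has positive genus, and Lemma 2.1 applies there. So we may also use disjointness as an edge.

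Call disjoint admissible curves $a,a'$ with connected complement a *pair*. Their band sums are unit curves. We claim that all these band sums lie in one component $B(a,a')$.

Consider two bands from the side $a^+$ to the side $a'^+$ that are adjacent in the sense of (C3). Both miss some band from $a^-$ to $a'^-$. So by (C3), the $(+,+)$ and $(-,-)$ band sums lie in one component. The same holds for the $(+,-)$ and $(-,+)$ band sums.

Now take a third admissible curve $a''$, disjoint from both, such that $a\cup a'\cup a''$ does not separate. A band sum of $a^-$ with $a''$ misses band sums of $a^+$ with each side of $a'$. This proves the claim, and also shows that $B(a,a')=B(a,a'')$.

Next we show that $B(a,a')$ is independent of $a'$. Let $R$ be the surface cut along $a$, and let $\bar R$ be $R$ with $a^+$ filled in. For a torus $T\subset R$, all nonseparating admissible curves of $R$ disjoint from $T$ give the same component $B_T$. This follows by comparing each of them with an admissible curve in $T$.

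Moving one band of $T$ across $a^+$ takes place in a subsurface of genus one. Its complement in $R$ contains a torus, so $B_T$ does not change. Thus $B_T$ depends only on the isotopy class of $T$ in $\bar R$.

Every nonseparating curve of $\bar R$ has an admissible lift to $R$. If the curve misses a torus of $\bar R$, each of its lifts misses some lift of that torus. Two dual curves in $\bar R$ miss a common torus. So (C2) shows that $B(a,a')$ is independent of $a'$.

By symmetry and (C1), the component $B(a,a')$ is independent of the pair. Finally, every unit curve misses a block of genus 2, and hence misses a band sum of a pair. ∎

Now let $w$ have any level, and let $G\subset M(w)$ be a subgroup. Call a unit curve $b$ *good* if $T_a\in G$ for every admissible $a$ dual to $b$.

**Lemma 4.2.** *Let $R\subset S$ be a compact integral subsurface of genus at least 3, with a framing $\phi$ inducing $w$. Suppose that one unit curve of $R$, nonseparating in $R$, is good. Then all of them are, and $G$ contains the image of $\mathrm{Mod}(R)[\phi]$.*

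*Proof.* Let $b,b'$ be dual, with $w(b)=w(b')=1$. In the torus they span, the curve $a$ of class $b'-b$ is admissible, and $b'=T_a^{\pm1}b$. So goodness passes from $b$ to $b'$, and Lemma 4.1 applies. Every admissible curve of $R$ has a dual unit curve by Lemma 2.1. Now use Theorem C. ∎

## 5. Degenerations

Let $C$ be a multicurve with $w(c)\neq0$ for all $c\in C$. Call the side of $c$ with positive angle its *upper* side. We say that $C$ is *descending* if its complementary pieces can be ordered $S_0,S_1,\dots$ so that:

- the upper piece of each curve strictly precedes its lower piece;
- every piece except $S_0$ is the lower piece of some curve;
- either $w|_{S_0}$ is non-integral, or $w$ is integral and all punctures of $S$ have order at least 0.

Put $F_C=\prod_iF(w|_{S_i})$. We regard it as a subset of the stratum of augmented Teichmüller space where $C$ is pinched. The factor of a planar piece is its whole Teichmüller space.

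**Proposition 5.1.** *If $C$ is descending, each point of $F_C$ has arbitrarily small neighbourhoods whose intersection with $F(w)$ is nonempty and connected.*

*Proof.* Choose curves $a_j,b_j$ forming a symplectic basis of the closed surface as follows. The *inner* pairs are geometric bases of the pieces. For each remaining *outer* pair, $a_j$ belongs to $C$.

**Equations.** On $X\in\mathcal T(S)$, take a meromorphic 1-form $\omega_0$. Consider the multivalued form $\Phi=\omega_0\exp\int\varphi$, where $\varphi$ has at most simple poles. Choose the residues of $\varphi$ so that $\Phi$ has order $\mu_i$ at the punctures and order 0 elsewhere. Choose its $a$-periods so that
$$W(\gamma)=\frac1{2\pi i}\oint d\log\Phi(\gamma')$$
agrees with $w$ on every $a_j$. This determines $\Phi$ up to scale. The locus $F(w)$ is the zero set of the holomorphic functions $B_j=W(b_j)-w(b_j)$.

**Rank** (compare [V]). At a point of $F(w)$, take a local coordinate $z$ with $\Phi=dz$. Deform $X$ by regluing a small disc along a vector field $v(z)\partial_z$ defined near its boundary. The variation of $\log\Phi$ has jump $\pm v'$ across the circle. Its $a$-periods are zero, and its $b$-periods are $2\pi i\,\delta B_j$.

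For a holomorphic 1-form $\nu=\nu(z)\,dz$, the bilinear relations give
$$\sum_j\Big(\oint_{a_j}\nu\Big)\delta B_j=\pm\frac1{2\pi i}\oint v(z)\,\nu'(z)\,dz .$$
This vanishes for all $v$ only if $\nu$ is a constant multiple of $\Phi$. So the $dB_j$ are independent unless $\Phi$ is a single-valued holomorphic form. In that case, the coefficients of any relation among them are proportional to the $a$-periods of $\Phi$.

**Plumbing.** Near the given boundary point use plumbing coordinates $(x,t)$ [HK]. Here $x$ parametrizes the pieces, and $t_c=e^{2\pi iu_c}$ opens the node $c$. Teichmüller space has coordinates $(x,u)$, with $\operatorname{Im}u_c$ large.

Choose $\omega_0$ to be a meromorphic section of the relative dualizing sheaf that is regular and nonzero at the nodes. The normalized form $\varphi$ extends over the family, with period $2\pi i\,w(c)$ around $c$. The standard expansion of its periods [F, Chapter III] gives
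$$B_j=h_j(x,t)\quad(j\text{ inner}),\qquad B_j=L_j(u)+h_j(x,t)\quad(j\text{ outer}).$$
Here the $h_j$ are holomorphic, and
$$L_j(u)=\pm\sum_c\langle c,b_j\rangle w(c)u_c.$$
For inner $j$, the functions $h_j(x,0)$ are the equations of the pieces.

The map $L$ is surjective, because $w(a_j)\neq0$ for outer $j$. Its kernel contains a positive real vector: take $u_c$ to be the difference of the indices of the two adjacent pieces, divided by $|w(c)|$.

**The case where $S_0$ is non-integral.** Every other piece has a pole. So the inner $h_j$ have independent differentials in $x$, and we may use them as coordinates.

Choose a holomorphic $s(x,t)$ with $L_j(s)=h_j$ for all outer $j$. Replace $u$ by $u'=u+s$, that is, replace $t_c$ by $t_ce^{2\pi is_c}$. In a small polydisc of the new coordinates, $F(w)$ is given by
$$h_j=0\ \ (j\text{ inner}),\qquad L(u')=0,\qquad \operatorname{Im}u'_c>\text{const}.$$
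This set is nonempty and convex.

**The holomorphic case.** Now $S_0$ carries a holomorphic form. Number its inner pairs so that its $a_1$-period is nonzero. The previous argument applies to the equations $B_j=0$ for $j\neq1$.

On their solution set, $\Phi$ is holomorphic and single-valued on $X\setminus a_1$, with multiplier $e^{2\pi iB_1}$ across $a_1$. Stokes' theorem gives
$$(1-e^{2\pi iB_1})\oint_{a_1}\Phi=0.$$
Near the boundary point the period is nonzero and $B_1$ is small. So $B_1=0$ automatically. ∎

Thus each point of $F_C$ lies in the closure of exactly one component of $F(w)$. We call this component *adjacent* to the point. We will use two immediate consequences.

- The adjacent component is locally constant on the union of the $F_C$, over all descending $C$.
- If $f\in M(w)$ preserves $C$ and a component of $F_C$, it preserves the adjacent component.

A hyperelliptic component is fixed pointwise by one hyperelliptic involution, and so is its closure. Suppose $n=1$ and $c_1\cup c_2$ bounds a punctured annulus. If a hyperelliptic component is adjacent to $F_{c_1\cup c_2}$, its involution exchanges $c_1$ and $c_2$. So the two angles must be equal.

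For $n=1$ and $k\ge2$ there are no hyperelliptic components, since the puncture would be a Weierstrass point and the differential a power of an abelian one.

## 6. One puncture

In this section $n=1$. Write $M=M(w)$ and $H=H_1(S;\mathbb Z)$.

For $k\ge2$, call a primitive class $\xi\in H$ a *carrier* if $\rho=\langle\xi,\cdot\rangle/k$. An oriented curve in such a class is also called a carrier. Carriers exist, and the complement of a carrier curve is integral.

The winding function $w-\langle\xi,\cdot\rangle/k$ is integral. Let $q_\xi$ be its quadratic form. A nonseparating curve of class $v\in\ker\rho$ has
$$w\equiv q_\xi(v)+1+\langle\xi,v\rangle/k\pmod2.\tag2$$
Call a carrier *even* if its curves have even winding number. Passing from $\xi$ to a carrier $\xi+kv$
$$\text{changes the parity by }kq_\xi(v)+(k+1)\langle\xi,v\rangle,\quad\text{and changes }\operatorname{Arf}q_\xi\text{ by }q_\xi(v).\tag3$$

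Write $H=\mathbb Z\xi\oplus\mathbb Z\eta\oplus H'$, where $\langle\xi,\eta\rangle=1$ and $H'$ is the orthogonal complement. Taking $v\in\eta+H'$ with $q_\xi(v)=1$ in (3) shows that even carriers exist.

**Lemma 6.1.** *Let $g\ge3$ and $k\ge2$.*

1. *Up to homeomorphism, $w$ is determined by $k$ and, when $k$ is odd, its Arf invariant.*
2. *$F(w)\neq\emptyset$.*
3. *If $k\ge3$, some component of $F(w)$ is preserved by $f_*=T_{c_1}^{k-2}T_{c_2}^{k-2}T_{c_3}$, where the $c_i$ bound a pair of pants with angles $\frac1k,\frac1k,\frac{k-2}k$.*

*Proof.* By passing to neighbours, represent an even carrier $\xi$ by a curve $c$ with $w(c)=0$. Lemma 2.1 gives a dual curve $e$ with $w(e)=1/k$. A complementary block is integral. By (W3) there are two normal forms, distinguished by $\operatorname{Arf}q_\xi$.

For odd $k$ these have different Arf invariants. For even $k$ they are equivalent, by (3) with $v\in H'$ and $q_\xi(v)=1$. This proves (1). It also proves (2) for $k=2$, since $\mathcal Q(4g-4)\ne\emptyset$.

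For $k\ge3$, build a surface from three planar pieces. The top piece is the stated pair of pants. It is glued along $c_1,c_2,c_3$ to the middle piece. The middle piece is glued along $g-1$ curves, with upper angles $2,2,1,\dots,1$, to the bottom piece, which contains the puncture.

These values satisfy (W1), so they extend to a winding function of level $k$. For odd $k$, adding $\langle c,\cdot\rangle$ for a curve $c$ of angle 2 changes the Arf invariant. So we obtain every $w$ up to homeomorphism.

The multicurve is descending and $F_C$ is connected. The multitwist $f_*$ preserves $w$ by (W2). Apply Proposition 5.1. ∎

**Proposition 6.2.** *Suppose that $k=1$ and $g\ge3$, with $w$ odd if $g=3$, or that $k\ge2$ and $g\ge4$. Then $F(w)$ has an $M$-invariant non-hyperelliptic component.*

*Proof.*

**Step 1: the component.** Choose an integral torus of type 1, with basis $a,b$ and $w(a)=0$, $w(b)=1$. Choose a disjoint block $Z$ of genus $g-1$. It has level $k$, and for $k=1$ it has the same Arf invariant as $w$. So there is a point $X\in F(w|_Z)$. For $k\ge3$, choose $X$ in a component given by Lemma 6.1(3).

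Put $\varepsilon=1/(2g-2)$. Identify $S\setminus Z$ with $\mathbb R^2/\mathbb Z^2$, with $\partial Z$ collapsed to $(0,0)$ and the puncture at $(\varepsilon,0)$. Take
$$a=\{y=\tfrac12\},\qquad b=\{x=\tfrac12\},\qquad b'=\{x=\tfrac\varepsilon2\}.$$

Let $E_\tau$ be this surface with the complex coordinate $z=x+\tau y$, and let $\vartheta$ be the odd theta function. The form
$$\big(\vartheta(z-\varepsilon)/\vartheta(z)\big)^{2g-2}dz$$
is single-valued. The logarithm of the ratio changes by $0$ along $a$ and by $2\pi i\varepsilon$ along $b$. So the form has winding function $w$, and the points $(X,E_\tau)$ form a connected subset of $F_{\partial Z}$.

Let $F_0$ be the adjacent component, and let $G\subset M$ be its stabilizer. Then $G$ contains $T_{\partial Z}$, and it contains $f_*$ if $k\geq3$. It also contains $T_a$, which acts by $\tau\mapsto\tau\pm1$.

The curves $b,b'$ bound a punctured annulus. Its complement $U\supset Z$ has angles $1$ and $2g-3$. Let $o$ be the puncture of $U$ of order 0.

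As $\tau\to0$ along the imaginary axis, $b$ and $b'$ are pinched. The limit is also a limit of points of $F_{b\cup b'}$, namely those obtained by marking a point $o$ on $X$. These points form a connected set invariant under pushing $o$. Hence $F_0$ is adjacent to this set, and:

> $(*)$ $G$ contains every element of $M$ that preserves $b$ and $b'$ and acts on $U$ as a push of $o$.

Since $1\neq2g-3$, the component $F_0$ is not hyperelliptic.

**Step 2: $b$ is good.** Let $a'$ be an admissible curve crossing each of $b,b'$ once. It is the image of $a$ under a push of $o$ in $U$ composed with twists about $b$ and $b'$. This composition preserves $w$ on $U$ and on $a$, so it lies in $M$. By $(*)$, $T_{a'}\in G$.

Consider the broken line
$$(0,0)\to(\tfrac25,-\tfrac1{10})\to(0,1).$$
It misses $b$. It meets the punctured annulus in one arc, which separates the puncture from $b$. The function $x+y$ increases from 0 to 1 along it. So it crosses once each of the images of $b$ and $b'$ under the shear $(x,y)\mapsto(x-y,y)$, and this shear is $T_a^{\pm1}$.

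Close the line up along $\partial Z$. Make it admissible by a band sum with a nonseparating curve in an integral block of genus 2 in $Z$. Call the result $s$. Then $T_s\in G$ by the first paragraph of this step. Moreover, $U\setminus s$ is connected and has level $k$.

Let $\pi_0\subset\pi_b$ be the subgroup of loops in $U$, and let $A=P_b^{-1}(G)\subset\ker\rho$. By $(*)$, the group $A$ contains $\pi_0\cap\ker\rho$. It is invariant under $T_s$.

Choose $\delta\in\pi_0$ missing $s$, with $\rho(\delta)=1/k$. Choose $\gamma\in\pi_0\cap\ker\rho$ crossing $s$ once. Then $\hat s=T_s(\gamma)\gamma^{-1}$ is a based copy of $s$, and $\pi_b=\pi_0*\langle\hat s\rangle$.

Applying $T_s$ to $\delta^j\gamma\delta^{-j}$ shows that $\delta^j\hat s\delta^{-j}\in A$ for all $j$. These elements and $\pi_0\cap\ker\rho$ generate $\ker\rho$. So $\Pi(b)\subset G$, and $b$ is good.

For $k=1$, Lemma 4.2 now gives $G=M$. From here on, $k\ge2$ and $g\ge4$.

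**Step 3: $G$ contains the stabilizer $M_c$ of every carrier curve $c$.** Any two carrier curves are joined by a chain of carriers in which consecutive curves lie in a common block of genus 2. For homologous curves this is (C4). In general, two primitive classes lie in a unimodular sublattice of rank 4, and this sublattice is the homology of such a block.

The complement of such a block is integral of genus at least 2, so it contains a unit curve. Also, $Z$ contains a carrier, and this carrier misses $b$. So we can apply Lemma 4.2 successively along the chain. It shows that $G$ contains the image of $\mathrm{Mod}(R_c)[\phi]$ for every carrier $c$. Here $R_c$ is $S$ cut along $c$, with a disc about the puncture removed.

Let $\partial$ be the boundary of that disc. An element $f\in\mathrm{Mod}(R_c)$ maps into $M_c$ exactly when $\Delta(f)$ vanishes in $H$, that is, when $\Delta(f)\in\mathbb Z[\partial]$. On such elements $\Delta$ is a homomorphism.

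For a block $V\supset c$ of genus $h$, we have $\Delta(T_{\partial V})=(1-2h)[\partial]$. For $h=g$ this twist is trivial in $\mathrm{Mod}(S)$. Since $\gcd(2g-1,2g-3)=1$, we get $M_c\subset G$ as soon as $T_{\partial V}\in G$ for one block $V\supset c$ of genus $g-1$.

This holds for a carrier in $Z$. Consecutive curves of a chain lie in a common block of genus $g-1$, whose boundary twist stabilizes both. So it holds for every carrier.

**Step 4: $G$ contains the stabilizer $M_\xi$ of an even carrier class $\xi$.** Let $\Gamma\subset G$ be generated by the $M_c$ with $[c]=\xi$. We show that any two neighbours of such a curve $c$, on the same side, are $\Gamma$-equivalent.

First suppose that the regions between $c$ and the two neighbours contain tori of the same type. For each neighbour, choose a curve $e$ that crosses $c$ and the neighbour once and misses the torus. By Lemma 2.1 we can arrange $w(e)=1/k$. Choose a block of genus $g-2$ outside the region and disjoint from $e$.

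By additivity of $\operatorname{Arf}q_\xi$, the two blocks have the same Arf invariant. By (W2) and (W3), the two configurations differ by an element of $M_c$.

Now let $c_1$ be any neighbour of $c$, with a torus $T_1$ between them. The sides of $c$ have odd order, so by (W1) we may choose $T_1$ of odd type. Choose a further neighbour $c_2$ of $c_1$, disjoint from $c$, with a torus $T_2$ of type 0 or 1 between $c_1$ and $c_2$.

Take a block of genus 2 between $c$ and $c_2$ containing $T_1\cup T_2$. By (W3) it also splits as $T_1'\cup T_2'$, with $T_1'$ of type 1 and $T_2'$ of the same type as $T_2$. Let $c_1'$ separate $c\cup T_1'$ from $T_2'\cup c_2$ in this region. By the first case, $c_1'$ is $M_{c_2}$-equivalent to $c_1$. All neighbours of $c$ on this side that cut off a torus of type 1 are $M_c$-equivalent. This proves the assertion.

Let $f\in M_\xi$, and join $c$ to $fc$ by a path as in (C4). The ends have equal winding numbers. So if the path has positive length, some vertex has its predecessor and successor on the same side. Applying an element of $\Gamma$ to the tail of the path shortens it. By induction $fc\in\Gamma c$, so $f\in\Gamma$.

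**Step 5: a cyclic quotient.** Fix an even carrier $\xi$, and put $q=q_\xi$. For $f\in M$ write $f\xi=\xi+kv$, and set
$$\sigma(f)=\langle\xi,v\rangle\bmod k.$$
Since $M$ fixes $\xi$ modulo $k$, the map $\sigma$ is a homomorphism. By (3), its image lies in $2\cdot(\mathbb Z/k)$.

For $k\ge3$, orient $c_1,c_2,c_3$ as the boundary of the pair of pants, and put $n_i=\langle\xi,c_i\rangle$. Then $n_1\equiv n_2\equiv-1\pmod k$ and $n_3=-n_1-n_2$. So
$$\pm\langle\xi,f_*\xi\rangle=(k-2)(n_1^2+n_2^2)+n_3^2=k(n_1^2+n_2^2)-(n_1-n_2)^2\equiv2k\pmod{k^2}.$$
Thus $\sigma(f_*)=\pm2$. For $k=2$ the image of $\sigma$ is trivial. In all cases $\sigma(G)=\sigma(M)$.

**Step 6: $\ker\sigma\subset G$.** Let $\sigma(f)=0$, and write
$$f\xi=x\xi+k^2y\eta+kz,\qquad x\equiv1\ (\mathrm{mod}\ k),\quad z\in H'.$$
By Step 4, it suffices to carry $(x,y,z)$ to $(1,0,0)$ using $G$.

Let $t\in H'$ be primitive, and let $v=k\eta+t$ or $v=\xi+t$. For one of the two values of $q(t)$, formula (2) says that curves of class $v$ have even winding number. Passing to neighbours, we find an admissible one.

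Together with a dual curve whose class lies in $H'$, this curve spans an integral torus. So it misses a carrier, and its twist lies in $G$ by Step 3. We obtain the moves
$$\begin{aligned}
\text{(A)}\quad&(x,y,z)\mapsto(x,\ y+j,\ z+jt),&&j=\langle t,z\rangle-x,\\
\text{(B)}\quad&(x,y,z)\mapsto(x+kj,\ y,\ z+jt),&&j=\langle t,z\rangle+ky.
\end{aligned}$$

Before each move, choose a symplectic basis $a_2,b_2,\dots,a_g,b_g$ of $H'$ with $z\in\mathbb Za_2$. Primitive vectors $t_0$ in the span of $a_3,b_3,a_4,b_4$ take both values of $q$.

Apply (A) and then (B), each with $t$ of the form $t_0$. If $z$ had divisibility $m$, it now has divisibility $\gcd(m,x,ky)=1$.

Once $z=a_2$ is primitive, use $t=ib_2+t_0$. Then $j$ can be any integer, and $z$ stays primitive. So we reach $x=y=1$.

The vector is now $\xi+kv$ with $v=k\eta+z$. It lies in the $M$-orbit of $\xi$, so (3) gives $q(v)=0$. By (2), move (A) is allowed with $t=z$. It has $j=-1$ and gives $(1,0,0)$. Hence $G=M$. ∎

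Call this component *principal*. By Lemma 2.3 it is the only non-hyperelliptic component, unless $(k,g)=(2,4)$. The next proof shows that it is canonical in that case too.

Call $\theta$ *safe* if $\theta\in\{1/k,2/k\}$ when $k\le2$, and if $0<\theta\le2$ when $k\ge3$.

**Lemma 6.3.** *Let $w$ be as in Proposition 6.2. Let $c_1\cup c_2$ bound a punctured annulus whose complement $U$ is connected and has angles $\theta$ and $2g-2-\theta$, with $\theta$ safe. If $k\ge2$, assume that $U$ is non-integral. Then the principal component is adjacent to a point of $F_{c_1\cup c_2}=F(w|_U)$. This point can be chosen to depend only on $w|_U$ and $k$.*

*Proof.* The surface $U$ contains a block of genus $g-1$ with nonempty $F$:

- For $k\ge2$, take a non-integral block and use Lemma 6.1.
- For $k=1$ and $g\ge4$, take any block.
- For $k=1$ and $g=3$, take an odd block. Every block of genus 2 in $U$ is odd if $\theta=1$, and both parities occur if $\theta=2$.

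Proposition 5.1 gives $F(w|_U)\neq\emptyset$.

No adjacent component is hyperelliptic. For $k\geq2$ there are no hyperelliptic components. For $k=1$ and $g\ge4$ the two angles differ. For $g=3$ the hyperelliptic component is even. This proves the lemma unless $(k,g)=(2,4)$.

Let $(k,g)=(2,4)$, and first let $\theta=1$. Take two such configurations, and a component of $F(w|_U)$ for each. Since $\mathcal Q(8)$ is connected, some homeomorphism between the two surfaces $U$ preserves $w$ and matches these components. Extend it to $S$.

Correct the extension by pushing the point of order 0 and twisting about $c_1$, so that it also preserves $w$ on a crossing curve. This is possible because $U$ is non-integral. So every adjacent component is an $M$-translate of the principal one, and hence equal to it.

Now let $\theta=\frac12$. Take a surface in $\mathcal Q(5,-1)$ with a marked regular point, so that its angles are $\frac12,1,\frac72$. Glue it at these three points above a sphere containing the puncture. By Lemma 6.1(1), we may identify any resulting winding function of level 2 with $w$.

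In the sphere, pinch a curve that separates the puncture and the node of angle 1 from the other two nodes. Then smooth those two nodes by Proposition 5.1. By the case $\theta=1$, the adjacent component is principal. Doing the same with the node of angle $\frac12$ proves adjacency for one configuration with $\theta=\frac12$.

By Lemma 6.1(1), applied to a non-integral block of genus 3, all surfaces $U$ with these angles are homeomorphic by maps preserving $w$. Any such map extends to $S$ preserving $w$, because $T_{c_1}$ changes the winding number of a crossing curve by $\frac12$. Transport the adjacent point by such a map. ∎

## 7. Several punctures

Let $n\ge2$, and let $w$ be as in Theorem A. We also allow sporadic strata. For now, exclude the genus 3 strata with a simple zero.

Call a nonseparating curve $e$ *generic* if $\rho(e)\ne0$ when $k=2$, and if $2\rho(e)\neq0$ when $k\ge3$. For $k=1$ every nonseparating curve is generic.

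In this section a *disc* means a disc containing all the punctures. Collapsing a disc $D$ gives a once-punctured surface with a winding function $w_D$.

If $D$ misses a generic curve, Proposition 6.2 applies to $w_D$. Moreover, $w_D$ has the same safe angles as $w$. The product of its principal component with $\mathcal T(D)$ is a connected subset of $F_{\partial D}$. Let $F_D$ be the adjacent component of $F(w)$.

The component $F_D$ is not hyperelliptic, since the principal component is not. Also $fF_D=F_{fD}$ for $f\in M(w)$. So it suffices to show that $F_D$ is independent of $D$.

**Lemma 7.1.** *Suppose $D$ and $D'$ lie in an annulus $A$ whose complement is connected, contains a generic curve, and has a safe angle. Then $F_D=F_{D'}$.*

*Proof.* Take the point $X$ given by Lemma 6.3. It works for both $w_D$ and $w_{D'}$: for $k\le2$ they have the same level, and for $k\ge3$ any point of $F(w|_{S\setminus A})$ works.

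The set $\{X\}\times\mathcal T(A)\subset F_{\partial A}$ is connected. Pinching $\partial D$ in it gives a point of $F_{\partial A\cup\partial D}$. This point is also a limit of the set that defines $F_D$. So $F_D$ is the component adjacent to $\{X\}\times\mathcal T(A)$. The same holds for $F_{D'}$. ∎

**Lemma 7.2.** *All discs missing a fixed generic curve $e$ give the same $F_D$.*

*Proof.* Work in $R=S\setminus e$. Fix a puncture $p$ and a topological disc $D_0$ containing exactly the other punctures. An arc $\alpha$ from $D_0$ to $p$ determines a disc. Write $F_\alpha$ for the associated component.

Let $\alpha,\alpha'$ be adjacent in the sense of (C3). Together with $D_0$ and $p$ they span an annulus containing all the punctures. Let $\theta(\alpha,\alpha')$ be the angle of its complement on the left of the loop $\alpha\alpha'^{-1}$. If this angle is safe, then $F_\alpha=F_{\alpha'}$ by Lemma 7.1.

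Choose a third disjoint arc $\alpha''$ that leaves $D_0$ on the left of this loop and reaches $p$ from the right. The three arcs span a subsurface of genus one with connected boundary, and they are pairwise adjacent. The three loops sum to zero in the homology of the closed surface. So
$$\theta(\alpha,\alpha')+\theta(\alpha',\alpha'')+\theta(\alpha'',\alpha)=K,$$
where $K$ depends only on the orders of $p$ and $D_0$. Indeed, the sum of the tangent lifts is a combination of the fibre and the loops around $p$ and $D_0$, with coefficients fixed by the topological type of the configuration.

By Lemma 2.1 we can change $\theta(\alpha',\alpha'')$ by any integer. For $k=2$, a band sum with $e$ also lets us change it by any half-integer. Give it a safe value $\theta_1$. Then $F_{\alpha''}=F_{\alpha'}$. So we may replace the pair $(\alpha,\alpha')$, of angle $\theta$, by the pair $(\alpha'',\alpha)$, of angle $K-\theta-\theta_1$.

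Repeating this with a safe value $\theta_2$ gives a pair with the same two components and with angle
$$\theta+\theta_1-\theta_2.$$

For $k\le2$ we can thus shift $\theta$ by $\pm1/k$. For $k\ge3$, take one $\theta_i$ in $(0,1]$ and the other in $(1,2]$. This shifts $\theta$ in either desired direction by an amount in $[1/k,2)$. In both cases we reach a safe angle, so $F_\alpha=F_{\alpha'}$. By (C3), $F_\alpha$ is independent of $\alpha$.

The pure braid group of $R$ is transitive on discs. For a given disc $D$, it is generated by braids in $D$ and by pushes of single punctures $p$ in the complement of a suitable $D_0\subset D$. Each generator either fixes $D$ or changes only the arc $\alpha$. Induction on word length finishes the proof. ∎

**Lemma 7.3.** *The graph of generic curves, joined when dual, is connected.*

*Proof.* For $k=1$ this is (C2). Otherwise, generic means $\psi(e)\ne0$ for a fixed nonzero homomorphism $\psi$ on $H_1(S)$.

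If $e,e'$ are disjoint and generic, take a curve $b$ dual to both. One of $b$ and $T_eb$ is generic, and it is dual to both $e$ and $e'$.

Let $\mathcal C$ be a standard set of nonseparating curves whose twists generate the pure mapping class group [FM, §4.4]. These curves cross pairwise at most once and span $H_1(S)$. So for each pure mapping class $f$, the generic members of $f\mathcal C$ form a nonempty set lying in one component.

For $c\in f\mathcal C$, the sets $f\mathcal C$ and $T_cf\mathcal C$ give the same component. Indeed, if $c$ is generic, it belongs to both. Otherwise $T_c$ takes any generic member $e$ to a generic curve equal or dual to $e$.

So the component is independent of $f$. Every nonseparating curve lies in some $f\mathcal C$. ∎

*Proof of Theorem A.* For $n=1$, use Proposition 6.2 and Lemma 2.3.

For $n\ge2$, two dual curves miss a common disc. So Lemmas 7.2 and 7.3 show that $F_D$ is independent of $D$. It is therefore $M(w)$-invariant, and Lemma 2.3 applies.

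It remains to treat $k=1$, $g=3$ with a simple zero, say $\mu_1=1$. Pushing this zero, we find a disc $D$ with $w_D$ odd. Define $F_D$ as before, and let $G$ be its stabilizer.

As in Step 1 of Proposition 6.2, enclose $D$ in an annulus $A$ whose complement has angles 1 and 3. Every disc $D'\subset A$ has $w_{D'}$ odd, and the proof of Lemma 7.1 gives $F_{D'}=F_D$. So $G$ contains every element of $M(w)$ supported outside some disc $D'\subset A$.

Choose a unit curve $b$ and an admissible dual curve in a block outside $A$. Every simple arc crossing $A$ misses some disc $D'\subset A$. Hence the loops missing such discs generate $\pi_b$. Thus $\Pi(b)\subset G$, and $b$ is good. By Lemma 4.2, $G$ contains the image of $\mathrm{Mod}(\Sigma)[\phi]$, where $\Sigma$ is $S$ with neighbourhoods of the punctures removed.

The group $G$ also contains all braids in $D$ that preserve orders. These realize every permutation of the punctures induced by $M(w)$. They include the twists about $\partial_j$, and about curves enclosing $\partial_1$ and $\partial_j$. The values of $-\Delta$ on these twists are
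$$(1+\mu_j)[\partial_j]\qquad\text{and}\qquad(2+\mu_j)([\partial_1]+[\partial_j]).$$
Their span contains $2[\partial_1]$ and all $[\partial_j]+\mu_j[\partial_1]$. So it contains every $\sum n_i[\partial_i]$ with $\sum n_i\mu_i$ even. Addendum 3.3 gives $G=M(w)$. ∎

*Proof of Corollary B.* Let $\bar S$ be the closed surface. Let $\mathcal W$ be the set of winding functions with values in $\frac1k\mathbb Z$ and with orders $m_i/k$. It is a torsor over $\frac1kH^1(\bar S;\mathbb Z)$.

The projectivization of $\Omega^k\mathcal T_g(\kappa)$ is the quotient of $\bigsqcup_{w\in\mathcal W}F(w)$ by the group of surface braids that preserve orders. In case (1), Theorem A applies to every $w\in\mathcal W$. In case (2) with $k\ge2$, it applies to every $w$ of level $k$. For $k=1$, our standing exclusion of meromorphic abelian differentials makes (2) the same as (1). So the components to be counted correspond to braid orbits of these winding functions.

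The class $kw\bmod r$ extends to a class in $H^1(UT\bar S;\mathbb Z/r)$, and braids preserve it. By (W1), pushing the punctures translates $kw$ by arbitrary elements of $rH^1(\bar S;\mathbb Z)$. So the orbits are exactly the $r^{2g}$ classes modulo $r$. This proves (1).

Finally, $w$ has level $k$ exactly when $kw\not\equiv0\pmod p$ for each prime $p\mid k$. This is automatic if $p\nmid r$. If $p\mid r$, it excludes a proportion $p^{-2g}$ of the classes, independently for different primes. This proves (2). ∎
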